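# Compact Cuntz classes and isomorphism of Hilbert modules over arbitrary C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Ciuperca proved that over a stably finite C\*-algebra every compact Cuntz class contains exactly one Hilbert module up to isomorphism, and that this module is finitely generated and projective. We determine the finitely generated projective modules in a compact class over an arbitrary C\*-algebra. They exist exactly when a $K_1$-valued obstruction vanishes, and they are then classified by a quotient of a $K_0$-group. The obstruction can be nonzero, so a compact class need not come from a projection. We also show that uniqueness fails for suprema of compact classes, even over a simple unital AH algebra of stable rank two: one such class contains continuum many modules, none of which embeds in another. These results answer two questions of Brown and Ciuperca and one of Bosa and Petzka.

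## 1. Introduction

Hilbert modules are countably generated. *Embeddings* are isometric module maps, not necessarily adjointable. We call a module *finite projective* if it is algebraically finitely generated and projective, that is, if it is given by a projection in $A\otimes\mathcal K$. The Cuntz semigroup $\mathrm{Cu}(A)$ can be described either by Hilbert modules or by positive elements of $A\otimes\mathcal K$ [CEI]. We write $\mathrm{Cu}(A)_c$ for its submonoid of compact elements.

### Previously known results

**Compact classes.** Brown and Ciuperca [BC, Corollaries 3.3, 3.4 and Theorem 3.5] proved that if the unitization $\tilde A$ is stably finite, then all modules in a compact class are finite projective and mutually isomorphic. They also showed that a compact class $x$ comes from a projection if $A$ is simple, or if $x$ absorbs no nonzero class [BC, Theorem 5.8]. By a result of Ciuperca, it suffices that $x$ absorb no nonzero compact class [BC, Remark 5.9]. The purely infinite case is treated in [PR]. Question 5.3 of [BC] asks whether every compact class comes from a projection.

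**Other classes.** In stable rank one, Cuntz equivalent modules are isomorphic [CEI, Theorem 3]. There is a stably finite counterexample in [BC, §4]. Robert and Tikuisis [RT, Example 5.6] found two Cuntz equivalent modules over a commutative algebra, neither of which embeds in the other. Both of these algebras are non-simple. Question 5.1 of [BC] asks whether, over a stably finite algebra, a supremum of an increasing sequence of compact classes determines its module. Bosa and Petzka [BP, after Definition 4.26] leave open whether every simple stably finite algebra has *cancellation of small elements at infinity*: if $x\ll\infty$, $y\neq0$ and $x+y=\infty$, must $y=\infty$?

To my knowledge, these three questions have remained open.

### New results

For $x\in\mathrm{Cu}(A)$ put
$$I_x=\{b\in A\otimes\mathcal K: x+[b^*b]=x\},\qquad Q_x=(A\otimes\mathcal K)/I_x .$$
The set $I_x$ is a closed two-sided ideal, introduced by Kirchberg and Rørdam [KR, §3]. Let $\partial\colon K_0(Q_x)\to K_1(I_x)$ and $\delta\colon K_1(Q_x)\to K_0(I_x)$ be the exponential and index maps.

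**Theorem A.** *Let $A$ be any C\*-algebra and let $x\in\mathrm{Cu}(A)$ be compact. The image of $x$ in $\mathrm{Cu}(Q_x)$ is the class of a finite projection $p_x$, unique up to Murray–von Neumann equivalence. The pair $(I_x,p_x)$ determines $x$. Moreover:*

1. *$x$ is the class of a projection if and only if $\omega(x):=\partial[p_x]_0\in K_1(I_x)$ is zero.*
2. *If $\omega(x)=0$, then the group*
$$K_0(I_x)\big/\{\delta[u+1-p_x]_1: u\text{ a unitary of }p_xQ_xp_x\}$$
*acts freely and transitively on the isomorphism classes of finite projective modules of class $x$.*
3. *All modules of class $x$ are finite projective if and only if $I_x=0$, and they are then all isomorphic. If $\tilde A$ is stably finite, then $I_x=0$.*

Parts (1) and (2) are new. Part (3) recovers the theorem of [BC]. In the known cases listed above, either $I_x=0$ or $p_x=0$.

**Theorem B.**

1. *Let $A$ be unital. There is a smallest ideal $J$ with $A/J$ stably finite (possibly zero), and the Grothendieck group of $\mathrm{Cu}(A)_c$ is $K_0(A/J)$. Hence there is an exact sequence*
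$$K_0(J)\to K_0(A)\to \mathrm{Gr}(\mathrm{Cu}(A)_c)\to K_1(J)\to K_1(A).$$
2. *Let $\mathcal T$ be the Toeplitz algebra, let $D$ be unital and stably finite, and let $\gamma\in K_1(D)$. There is a compact $x\in \mathrm{Cu}(D\otimes\mathcal T)$ such that, for $n\geq1$, $nx$ is the class of a projection if and only if $n\gamma=0$. In particular, $\mathrm{Cu}(C(\mathbb T)\otimes\mathcal T)$ has a compact element no positive multiple of which comes from a projection.*
3. *There is a separable type I algebra $A$ such that every projection in $A\otimes\mathcal K$ is finite, but some compact class does not come from a projection.*

Thus Question 5.3 of [BC] has a negative answer. Part (3) shows that the theorem of [BC] fails under the other common definition of stable finiteness.

**Theorem C.** *There are simple, separable, unital AH algebras $A$ with a unique tracial state, and Hilbert $A$-modules $E_\alpha$, $\alpha\in\{0,1\}^{\mathbb N}$, such that:*

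- *all $E_\alpha$ have the same Cuntz class, which is the supremum of an increasing sequence of compact classes;*
- *$E_\alpha$ does not embed in $E_\beta$ when $\alpha\ne\beta$.*

*One can arrange either of the following in addition.*

1. *$A$ has stable rank two, and the $E_\alpha$ are closed right ideals of $A$.*
2. *The common class is $\infty=[\ell^2(A)]$. Each $E_\alpha$ contains $A^n$ for every $n$, but contains no copy of $\ell^2(A)$. There is a nonzero $y\in\mathrm{Cu}(A)$ with $[1]+y=\infty$ and $[1]\not\le y$.*

AH algebras are stably finite, so Question 5.1 of [BC] has a negative answer. Part (1) shows that the stable rank hypothesis in [CEI, Theorem 3] is sharp even for simple AH algebras. Part (2) answers the question of Bosa and Petzka negatively.

**Sources of ideas.** Lemma 2.2 uses the Blackadar–Cuntz construction of an isometry from a scaling element [BlC]. The modules in Section 4 are matrix versions of a field of Hilbert spaces of Dixmier and Douady [DD]. The argument there is a form of Dold's fixed point transfer [Do]. A related fixed point obstruction was recently used for a different problem in [RRT]. The twisted point evaluations in Section 5 are Villadsen's [Vi].

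### Standard facts

We write $\precsim$ for Cuntz subequivalence and $\simeq$ for Murray–von Neumann equivalence. See [GP] for the first two facts below.

**(F1)** We have $[a]=\sup_\varepsilon[(a-\varepsilon)_+]$ and $[(a-\varepsilon)_+]\ll[a]$. Addition respects $\ll$ and increasing suprema. Also $[a+b]\le[a]+[b]$, with equality if $ab=0$.

**(F2)** If $a\precsim b$ and $\varepsilon>0$, there is $w$ with $w^*w=(a-\varepsilon)_+$ and $ww^*$ in the hereditary subalgebra generated by $b$. On projections, $\precsim$ is Murray–von Neumann subequivalence.

**(F3)** (Compare [CRS].) Let $A$ be stable and let $\pi\colon A\to A/I$ be a quotient map. If $y'\ll y$ and $\pi(y)\le\pi(z)$, then $y'\le z+[(c-\varepsilon)_+]$ for some $c\in I_+$ and $\varepsilon>0$.

To see (F3), write $y=[a]$ and $z=[b]$, and choose $\eta>0$ with $y'\ll[(a-\eta)_+]$. There are $r\in A$ and $k=k^*\in I$ with $\|a-rbr^*-k\|<\eta$. Hence $(a-\eta)_+\precsim b\oplus|k|$, and (F1) finishes the argument.

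## 2. Proof of Theorem A

Replace $A$ by $A\otimes\mathcal K$. Write $x=[a]$ and $I=I_x$, and let $\pi\colon A\to A/I$ be the quotient map. Note that $x+y\le x$ if and only if $y\in\mathrm{Cu}(I)$. By compactness, $a\precsim(a-\varepsilon)_+$ for all small $\varepsilon>0$.

**Lemma 2.1.**

(a) *If $\pi(y)\le\pi(x)$, then $y\le x$.*

(b) *If $\pi(x)+w\le\pi(x)$, then $w=0$.*

(c) *If $a\precsim(a-\varepsilon)_+$, then the spectrum of $\pi(a)$ misses $(0,\varepsilon)$.*

*Proof.* (a) By (F3), every $y'\ll y$ satisfies $y'\le x+[c]=x$ for some $c\in I_+$.

(b) Lift $w$ to $y\in \mathrm{Cu}(A)$. By (a), $x+y\le x$. So $y\in\mathrm{Cu}(I)$ and $w=0$.

(c) Let $f\geq0$ be continuous and nonzero exactly on $(0,\varepsilon)$. Then
$$x+[f(a)]=[(a-\varepsilon)_++f(a)]\le x,$$
so $f(a)\in I$. ∎

By (c), the support projection $p$ of $\pi(a)$ lies in $A/I$ and represents $\pi(x)$. By (b), it is finite. If $p'$ is another projection of class $\pi(x)$, then $p'\simeq p\oplus r$ for a projection $r$, and $r=0$ by (b). Thus $p_x=p$ is well defined up to equivalence. By (a), applied in both directions, $(I_x,p_x)$ determines $x$.

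**Lemma 2.2.**

(a) *For $c\in I_+$ and $\varepsilon>0$, there is a projection $e\in I$ with $(c-\varepsilon)_+\precsim e$.*

(b) *$I$ has an approximate unit of projections, not necessarily increasing.*

*Proof.* (a) Decrease $\varepsilon$ so that $a\precsim(a-\varepsilon)_+$. Then $b:=a\oplus c\precsim(a-\varepsilon)_+\oplus0$. By (F2), choose $w\in M_2(A)$ with $w^*w=(b-\varepsilon/2)_+$ and with $ww^*$ in the hereditary subalgebra generated by $(a-\varepsilon)_+\oplus0$. Put
$$v=w\,\max(\varepsilon/2,\;b-\varepsilon/2)^{-1/2},\qquad h=v^*v .$$
Then $h=g(a)\oplus g(c)$, where $0\le g\le 1$, $g(0)=0$ and $g=1$ on $[\varepsilon,\infty)$. Hence $hv=v$. It follows that
$$s=v+(1-h)^{1/2}\in M_2(\tilde A)$$
is an isometry, and $e=1-ss^*$ is a projection in $M_2(A)$.

The element $c'=0\oplus(c-\varepsilon)_+$ satisfies $c'v=0$ and $c'(1-h)^{1/2}=0$. So $c'=c'e$, and $c'\precsim e$.

By Lemma 2.1(c), $\pi(h)=p\oplus0$. Thus $\pi(v)$ is a partial isometry with support $p\oplus0$ and range under $p\oplus0$. Since $p$ is finite, $\pi(s)$ is unitary. Hence $e\in M_2(I)$. By stability, $e$ is equivalent to a projection in $I$.

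(b) Let $G\subset I$ be finite and self-adjoint, and let $\eta>0$. Choose a contraction of the form $c_0=(c-\varepsilon)_+$, with $c\in I_+$ and $\varepsilon>0$, such that $\|b^*(1-c_0)b\|<\eta^2$ for $b\in G$. By (a) with $\varepsilon/2$ and by (F2), there are a projection $e\in I$ and $w\in I$ with $w^*w=c_0$ and $ww^*\le e$. The column
$$z=\begin{pmatrix}w^*\\ (e-ww^*)^{1/2}\end{pmatrix}$$
satisfies $z^*z=e$. So $e'=zz^*\in M_2(I)$ is a projection with $e'_{11}=c_0$. Therefore $\|(1-e')\binom b0\|<\eta$ for $b\in G$.

By stability there are isometries $s_1,s_2\in M(A)$ with orthogonal ranges and $\|s_1b-b\|<\eta$ for $b\in G$. The projection $e''=\sum s_ie'_{ij}s_j^*\in I$ satisfies $\|(1-e'')b\|<2\eta$ for $b\in G$. ∎

**Proof of (1).** If $x=[P]$ for a projection $P$, then $p\simeq\pi(P)$, and so $\partial[p]_0=0$.

Conversely, suppose that $\partial[p]_0=0$. By exactness, $[p]_0=[\pi(R)]_0-[1_n]_0$ for a projection $R$ in a matrix algebra over $\tilde A$. After adding an identity matrix to $R$ and increasing $n$, we have $\pi(R)\simeq p\oplus1_n$. After padding with zeros, these projections are conjugate by a unitary in the identity component, and such a unitary lifts. So we may assume that
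$$R=(h\oplus1_n\oplus0_m)+k,$$
where $h\in A$ is a self-adjoint lift of $p$ and $k$ has entries in $I$.

By Lemma 2.2(b), choose a projection $e\in I$ that acts almost as a unit on the entries of $k$. Put $\bar e=1\oplus e\oplus\dots\oplus e$. This projection commutes with $h\oplus1_n\oplus0_m$, and $\bar ek\approx k\approx k\bar e$. Thus $\bar eR\bar e$ is self-adjoint and as nearly idempotent as we wish. Its entries lie in $A$, and its image under $\pi$ is $p\oplus0$. Functional calculus gives a projection $P$ over $A$ with $\pi(P)=p\oplus0$.

By Lemma 2.1(a), $[P]\le x$. Since $x\ll x$, (F3) and Lemma 2.2(a) give a projection $f\in I$ with $x\le[P]+[f]$. Therefore
$$x\le[P\oplus f]\le x+[f]=x .$$

**Proof of (2).** Let $V_x\neq\emptyset$ be the set of Murray–von Neumann classes of projections of Cuntz class $x$. The Murray–von Neumann monoid $V(I)$ acts on $V_x$ by direct sum. If $P,P'\in V_x$, then $P'\simeq P\oplus r$ for a projection $r$. Here $x+[r]=x$, so $r$ lies over $I$. Thus the action is transitive.

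For $e\in V(I)$, transitivity gives $f\in V(I)$ with $P\oplus e\oplus f\simeq P$. Then $e\oplus f$ also fixes every $P\oplus r$, so it acts trivially. Hence $V(I)$ acts by bijections, and the action extends to its Grothendieck group. This group is $K_0(I)$, because $I$ has an approximate unit of projections [Bl, 5.5.5]. The stabilizer of $P$ is the subgroup
$$\Sigma=\{[f]_0-[e]_0: e,f\in V(I),\ P\oplus e\simeq P\oplus f\}.$$
We identify $\Sigma$ with the subgroup in the statement. We may take $p=\pi(P)$.

Suppose that $w^*w=P\oplus e$ and $ww^*=P\oplus f$, with $e,f$ over $I$. Then $\pi(w)=u\oplus0$ for a unitary $u$ of $p(A/I)p$. The partial isometry $w+((1-P)\oplus0)$ lifts $(u+1-p)\oplus0$. It has support $1\oplus e$ and range $1\oplus f$. The partial isometry formula for the index map [RLL, 9.2.2] gives
$$\delta[u+1-p]_1=[f]_0-[e]_0 .$$

It remains to show that every unitary $u$ of $p(A/I)p$ arises from such a $w$. Lift $u$ to a contraction $v\in PAP$, and put $d=(P-v^*v)^{1/2}\in I$. Choose a projection $f\in I$ with $\|d(1-f)d\|<1$. For $z=\binom v{fd}$, the element $z^*z=P-d(1-f)d$ is invertible in $PAP$. So $w_0=z(z^*z)^{-1/2}$ satisfies
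$$w_0^*w_0=P,\qquad w_0w_0^*\le P\oplus f,\qquad \pi(w_0)=\tbinom u0 .$$
The projection $e=(P\oplus f)-w_0w_0^*$ lies in $M_2(I)$. The block row $w=(w_0\ \ e)$, padded with zeros, has the required properties.

**Proof of (3).** If $I=0$, then by Lemma 2.1(c) every positive element of class $x$ has a spectral gap at zero. So every module of class $x$ is finite projective. It is unique because $p_x$ is.

If $I\ne0$, Lemma 2.2(a) gives a nonzero projection $e\in I$. For any $E$ of class $x$, the module $E\oplus\ell^2(eA)$ has class $x$ and is not finite projective. The proof of that lemma also gives a non-unitary isometry in $M_2(\tilde A)$. This is impossible if the unitization of the original algebra is stably finite, since that property passes to the stabilization by taking an inductive limit. ∎

## 3. Proof of Theorem B

We identify ideals of $A$ with ideals of $A\otimes\mathcal K$.

**Proof of (1).** Put $u=[1]$ and $J_n=I_{nu}$. These ideals increase. Let $J$ be the closure of their union, with quotient map $\pi$. We make two observations.

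(i) *If $y$ is compact and $\pi(y)\le\pi(z)$, then $y+mu\le z+mu$ for some $m$.*

By (F3), $y\le z+[(c-\varepsilon)_+]$ with $c\in J_+$ and $\varepsilon>0$. For large $m$ we have $(c-\varepsilon)_+\in J_m$. Add $mu$ to both sides.

(ii) *Every projection $q$ over $A/J$ has a positive lift $h$ such that $[h]+nu$ is compact for some $n$.*

Take a positive contractive lift $h$. For some $n$, the image of $h-h^2$ modulo $J_n$ has norm less than $1/4$. By functional calculus we may therefore assume that $h-h^2\in J_n$. Then
$$[h]+nu\le[(h-\tfrac12)_+]+[h-h^2]+nu=[(h-\tfrac12)_+]+nu\ll[h]+nu. \tag{3.1}$$

Now suppose that $k\pi(u)+[q]=k\pi(u)$ for a projection $q$. Choose $h$ and $n$ as in (ii). By (i), for some $m$,
$$[h]+(n+k+m)u\le(n+k+m)u .$$
Hence $h\in J$ and $q=0$. So $A/J$ is stably finite. If $A/L$ is stably finite, then the image of $nu$ absorbs no nonzero class, by Theorem A(3). Thus $J_n\subset L$ for all $n$, and $J\subset L$.

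By Theorem A(3), $\mathrm{Cu}(A/J)_c=V(A/J)$. So $\pi$ induces a homomorphism $\mathrm{Gr}(\mathrm{Cu}(A)_c)\to K_0(A/J)$. It is onto by (ii). If compact classes $y,z$ have the same image in $K_0(A/J)$, then $\pi(y+ku)=\pi(z+ku)$ for some $k$. By (i), $y+mu=z+mu$ for some $m$. So the homomorphism is injective. The exact sequence is now part of the six-term sequence.

**Proof of (2).** Let $A=D\otimes\mathcal T$ and $L=D\otimes\mathcal K$, and let $S$ be the unilateral shift. The projection $1\otimes(1-SS^*)$ lies in $J_1$ and generates $L$, so $L\subset J_1$. The quotient $A/L=C(\mathbb T,D)$ is stably finite, so $I_y\subset L$ for every compact $y$.

The homomorphism $d\mapsto d\otimes(1-SS^*)$ identifies $K_1(D)$ with $K_1(L)$. As a map into $A$ it is zero on K-theory, because $d\mapsto d\otimes1$ and $d\mapsto d\otimes SS^*$ induce the same map. Hence $\partial\colon K_0(A/L)\to K_1(D)$ is onto. Since $\partial[1]_0=0$, we have $\gamma=\partial[q]_0$ for a projection $q$ over $A/L$.

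Let $h$ be a positive contractive lift of $q$, and put $x=[h]+u$. By (3.1), $x$ is compact. For $n\ge1$ we have $I_{nx}=L$ and $p_{nx}=(q\oplus1)^{\oplus n}$. Thus $\omega(nx)=n\gamma$, and Theorem A(1) applies.

**Proof of (3).** Let $U$ be the bilateral shift on $H=\ell^2(\mathbb Z)$, and let $\Pi$ be the projection onto $\ell^2(\mathbb Z_{\geq0})$. Since $U\Pi-\Pi U$ is compact,
$$\mathcal D=\{g(U)\Pi+k: g\in C(\mathbb T),\ k\in\mathcal K(H)\}$$
is a C\*-algebra. Its symbol map $\sigma(g(U)\Pi+k)=g$ has kernel $\mathcal K(H)$. Put
$$A=\{f\in C([0,1],\mathcal D): \sigma(f(t))\text{ is independent of }t,\ f(1)=Uf(0)U^*\}.$$
This is an extension of $C(\mathbb T)$ by a continuous trace algebra, so it is type I.

Let $h(t)=(1-t)\Pi+tU\Pi U^*$ and $v=Uh^{1/2}$. Both lie in $A$. We have $v^*v=h$ and $hv=v$, so
$$[h]=[vv^*]\le[(h-\tfrac12)_+].$$
Thus $[h]$ is compact. The symbol of $h$ is $1$.

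Let $q\in M_n(A)$ be a projection whose symbol $\bar q$ has rank $r$. Since $q(t)-q(0)$ is compact, the operators $q(0)q(t)\colon q(t)H^n\to q(0)H^n$ are Fredholm. Their index is constant in $t$, hence zero. Taking $t=1$ shows that $q(0)Uq(0)$ has index zero on $q(0)H^n$.

On the other hand, $q(0)Uq(0)+1-q(0)$ is a compact perturbation of the direct sum of an identity operator and the Toeplitz operator with symbol $z\bar q(z)+1-\bar q(z)$. This symbol has determinant $z^r$, so the index is $-r$. Hence $r=0$.

Every projection over $A$ therefore has symbol zero and takes finite rank values. So it is finite, and it is not Cuntz equivalent to $h$. ∎

## 4. A topological lemma

Over a compact space, $\langle b\rangle$ denotes the Cuntz class of a positive operator-valued function or of a vector bundle. An integer $k$ denotes the class of the trivial bundle of rank $k$. We suppress pullbacks along coordinate projections. Cohomology has integer coefficients.

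If $T$ is an $N\times k$ contraction depending continuously on a parameter, then $1=TT^*+(1-TT^*)$ and $\langle TT^*\rangle=\langle T^*T\rangle\le k$. Hence
$$N\le k+\langle1-TT^*\rangle. \tag{4.1}$$
So $1-TT^*$ enlarges a trivial bundle of rank $k$ to one of rank $N$. The next lemma shows that it cannot remove the Chern class obstruction to finding those first $k$ sections.

**Lemma 4.1.** *Let $V$ be a complex vector bundle of rank $r$ over a compact manifold $Y$, and let $k\ge1$. Let $W=\prod_iW_i$ be a finite product of spaces of complex rectangular matrices, each with at least $k$ columns. Let $B\subset W$ be the product of their closed operator-norm unit balls, with coordinates $T_i$. If*
$$k\le\langle V\rangle+\sum_i\langle1-T_iT_i^*\rangle\quad\text{over }Y\times B,$$
*then $c_j(V)=0$ for every $j>r-k$.*

*Proof.* By the hypothesis, there are continuous families of linear maps $a(y,T)\colon\mathbb C^k\to V_y$ and of matrices $b_i(y,T)$ with $k$ columns, such that
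$$\xi\mapsto\big(a\xi,\ ((1-T_iT_i^*)b_i\xi)_i\big) \tag{4.2}$$
is injective at every point. Pad the $b_i$ with zero columns, so that $b=(b_i)$ maps $Y\times B$ into $W$.

Define $\rho\colon W\to B$ by $\rho(M)_i=\max(1,M_iM_i^*)^{-1/2}M_i$. For $T=\rho(M)$ we have $1-T_iT_i^*=(1-M_iM_i^*)_+$, and therefore
$$(1-T_iT_i^*)(M_i-T_i)=0. \tag{4.3}$$
Define $s\colon Y\times W\to W$ by
$$s(y,M)=M-\rho(M)-b(y,\rho(M)).$$
At a zero of $s$, (4.3) gives $(1-T_iT_i^*)b_i=0$ for all $i$. By (4.2), $a(y,\rho(M))$ is injective there.

The function $s(y,M)-M$ is bounded. So for a large closed Euclidean ball $\Delta\subset W$, the map $s$ is linearly homotopic to $(y,M)\mapsto M$ through maps of pairs
$$(Y\times\Delta,\,Y\times\partial\Delta)\to(W,\,W\setminus0).$$
The space $Y\times\Delta$ is covered by its open subsets
$$U_1=\{s\ne0\},\qquad U_2=\{(y,M): a(y,\rho(M))\text{ is injective}\}.$$

Let $\mu$ generate $H^{\dim_{\mathbb R}W}(W,W\setminus0)$. Then $s^*\mu\in H^*(Y\times\Delta,U_1)$. Over $U_2$, the bundle $V$ has a trivial summand of rank $k$. So $c_j(V)\times1$ vanishes on $U_2$, and it lifts to a class $\tilde c\in H^{2j}(Y\times\Delta,U_2)$. Now
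$$\tilde c\smile s^*\mu\in H^*(Y\times\Delta,\,U_1\cup U_2)=0.$$
By the homotopy above, the image of this product in $H^*(Y\times\Delta,Y\times\partial\Delta)$ is $c_j(V)\times\mu|_{(\Delta,\partial\Delta)}$. The Künneth theorem gives $c_j(V)=0$. ∎

## 5. Proof of Theorem C

### 5.1 The algebra

Fix integers $1=N_0<N_1<N_2<\cdots$ and $t_n\ge1$ for $n\geq1$. They will be specified in §5.5 and §5.6. Put
$$R_n=\prod_{j=1}^n(1+t_j),\qquad r_{m,j}=\frac{N_mt_jR_{j-1}}{R_m}\quad(0\le m<j),\qquad d_j=\sum_{m<j}r_{m,j}.$$
Let $B_n$ be the closed unit ball of the $N_n\times N_{n-1}$ matrices. Let $X_0$ be a point, and put
$$X_n=X_{n-1}\times\mathbb{CP}^{d_n}\times B_n^{\{0,1\}^n}.$$
Thus each binary word $w$ of length $n\geq1$ gives a matrix coordinate $T_w\in B_n$. Let $L_n$ be the tautological line bundle on $\mathbb{CP}^{d_n}$, and let $\ell_n\in M_{d_n+1}(C(\mathbb{CP}^{d_n}))$ be its projection.

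Call a point *interior* if all its matrix coordinates have norm less than $1$. Choose interior points $z_{n,1},\dots,z_{n,t_n}\in X_{n-1}$ such that, for every $m$, the images in $X_m$ of the points $z_{n,1}$, $n>m$, are dense. This is possible because interior points are dense and there are only countably many basic open sets to meet.

Let $C_n=C(X_n,\mathcal K)$. Using a fixed identification of Hilbert spaces, define injective homomorphisms
$$\varphi_n\colon C_{n-1}\to C_n,\qquad \varphi_n(b)=b\oplus\bigoplus_{i=1}^{t_n}b(z_{n,i})\otimes\ell_n .$$
Write $\varphi_{m,n}\colon C_m\to C_n$ for the composites, and let $C$ be the inductive limit.

If $0\ne b\in C_m$, then $b$ is nonzero at the image of some $z_{n,1}$. So $\varphi_{m,l}(b)$ vanishes nowhere for $l\geq n$, and hence is full in $C_l$. It follows that $C$ is simple.

Let $p\in C_0=\mathcal K$ be a nonzero projection, and put $p_n=\varphi_{0,n}(p)$. Then
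$$A=pCp=\varinjlim p_nC_np_n$$
is a simple, separable, unital AH algebra. For self-adjoint $b\in p_mC_mp_m$, the oscillation of the normalized trace of $\varphi_{m,n}(b)$ over $X_n$ is $R_m/R_n$ times that of $b$ over $X_m$. This tends to zero, so $A$ has a unique tracial state.

The Morita equivalence $E\mapsto Ep$ identifies Hilbert $C$-modules with Hilbert $A$-modules. It respects embeddings and Cuntz comparison in both directions. We may therefore work over $C$.

### 5.2 The modules

Let $e_n\in C_n$ be a constant projection of rank $N_n$. For a word $w$ of length $n\ge1$, put
$$f_w=1_{N_n}-T_wT_w^*\in e_nC_ne_n .$$
For the empty word, put $f_\emptyset=e_0$. Regard these as elements of $C$, and write $\alpha|n$ for the first $n$ letters of $\alpha$. Define
$$E_\alpha=\bigoplus_{n\ge0}\overline{f_{\alpha|n}C}\ \subset\ E=\bigoplus_{n\ge0}e_nC .$$
From now on $[\,\cdot\,]$ denotes classes in $\mathrm{Cu}(C)$, while $\langle\,\cdot\,\rangle$ denotes classes over a space, as in Section 4.

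Let $b$ be a positive matrix over $C_m$ with finite rank values. By construction, $\varphi_{m,n}(b)$ is the direct sum of $b$ and of constant positive operators tensored with the $\ell_j$, $m<j\le n$. Hence
$$\langle\varphi_{m,n}(b)\rangle=\langle b\rangle+\sum_{m<j\le n}r_j(b)\langle L_j\rangle,\qquad r_j(b)=\sum_i\operatorname{rank}\varphi_{m,j-1}(b)(z_{j,i}). \tag{5.1}$$
The numbers $r_j(b)$ depend only on the ranks of $b$ at interior points, and they are monotone in those ranks. If $w$ has length $m$, both $e_m$ and $f_w$ have rank $N_m$ at every interior point. By induction on $j$,
$$r_j(e_m)=r_j(f_w)=r_{m,j}. \tag{5.2}$$

### 5.3 The modules are Cuntz equivalent

Repeated use of (4.1) gives $N_n\le\sum_{m\le n}\langle f_{\alpha|m}\rangle$ over $X_n$. Given $k$, choose $n\ge k$ with $N_n\ge N_0+\dots+N_k$. By (5.1) and (5.2),
$$\sum_{m\le k}\langle\varphi_{m,n}(e_m)\rangle\le N_n+\sum_{j=1}^nd_j\langle L_j\rangle\le\sum_{m\le n}\langle\varphi_{m,n}(f_{\alpha|m})\rangle .$$
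Thus $[e_0]+\dots+[e_k]\le[E_\alpha]$ for every $k$. Since also $E_\alpha\subset E$,
$$[E_\alpha]=[E]=\sup_k\big([e_0]+\dots+[e_k]\big).$$
This is the supremum of an increasing sequence of compact classes.

### 5.4 No module embeds in another

Suppose that $\alpha\ne\beta$ and that $\iota\colon E_\alpha\to E_\beta$ is an embedding.

**Step 1: remove the first summand.** Let $\xi$ be the image under $\iota$ of the generator $e_0$ of the summand $e_0C$. We write inner products as $\xi^*\eta$, so that $\xi^*\xi=e_0$. As $m$ varies, the vectors
$$\eta=(\eta_0,\dots,\eta_m,0,\dots),\qquad\eta_j\in\overline{\varphi_{j,m}(f_{\beta|j})C_m},$$
are dense in $E_\beta$. Choose one close to $\xi$ and replace it by $\eta e_0(e_0\eta^*\eta e_0)^{-1/2}$, where the inverse is taken in the corner of $C_m$ given by $\varphi_{0,m}(e_0)$. We obtain a vector of the same form with
$$\eta^*\eta=\varphi_{0,m}(e_0),\qquad\|\xi-\eta\|<\tfrac12 .$$
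Increase $m$ so that $\alpha|m\ne\beta|m$. In particular, $m\geq 1$.

The projections $\xi\xi^*$ and $\eta\eta^*$ in $\mathcal K(E_\beta)$ are at distance less than $1$. So they are unitarily equivalent, and $\xi^\perp\cong\eta^\perp$. In $M_{m+1}(C_m)$, put
$$F=\bigoplus_{j=0}^m\varphi_{j,m}(f_{\beta|j}),\qquad q=(\eta_i\eta_j^*)_{i,j},\qquad g=(1-q)F(1-q).$$
Then
$$\eta^\perp=\overline{g\,C^{m+1}}\oplus\bigoplus_{n>m}\overline{f_{\beta|n}C}.$$
Since $\iota$ maps the summand $\overline{f_{\alpha|m}C}$ into $\xi^\perp$, we conclude that
$$[f_{\alpha|m}]\le[g]+\sum_{n>m}[f_{\beta|n}]. \tag{5.3}$$

**Step 2: pass to a finite stage.** By (F1), $[(f_{\alpha|m}-\frac14)_+]$ is dominated by a finite partial sum in (5.3). Approximate an element implementing this comparison by one from a finite stage. For some $l>m$ we get
$$\langle\varphi_{m,l}((f_{\alpha|m}-\tfrac12)_+)\rangle\le\langle\varphi_{m,l}(g)\rangle+\sum_{m<n\le l}\langle\varphi_{n,l}(f_{\beta|n})\rangle .$$
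Since $\operatorname{rank}g\le\operatorname{rank}F$ pointwise, $r_j(g)\le r_j(F)=\sum_{i\le m}r_{i,j}$ for $j>m$. So (5.1) and (5.2) give, over $X_l$,
$$\langle(f_{\alpha|m}-\tfrac12)_+\rangle\le\langle g\rangle+\sum_{m<j\le l}d_j\langle L_j\rangle+\sum_{m<n\le l}\langle f_{\beta|n}\rangle. \tag{5.4}$$

**Step 3: freeze coordinates.** Restrict (5.4) to the following closed subset of $X_l$:

- the projective coordinates, and the $T_{\beta|n}$ with $m<n\le l$, are arbitrary;
- $T_{\beta|j}$ is a fixed isometry for $1\le j\le m$;
- all other matrix coordinates, including $T_{\alpha|m}$, are zero.

This subset is $Y\times B$, where $Y=\prod_{j=1}^l\mathbb{CP}^{d_j}$ and $B=\prod_{m<n\le l}B_n$. On it, the left side of (5.4) equals $N_m$.

For $1\le j\le m$, the function $f_{\beta|j}$ is now a constant projection of rank $N_j-N_{j-1}$. So the range of $F$ is a vector bundle over $Y$ isomorphic to
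$$\underline{\mathbb C}^{N_m}\oplus\bigoplus_{j=1}^mL_j^{\oplus d_j},$$
where $\underline{\mathbb C}$ is the trivial line bundle. The range of $q$ is a subbundle of it. This subbundle is defined over $Y$ because $q$ is a function on $X_m$. It contains a trivial line bundle because $q\simeq\varphi_{0,m}(e_0)$.

Let $G$ be the orthogonal complement of that line bundle in the range of $F$. The range of $g$ lies in $G$. Put $V=G\oplus\bigoplus_{m<j\le l}L_j^{\oplus d_j}$. Then (5.4) gives
$$N_m\le\langle V\rangle+\sum_{m<n\le l}\langle1-T_{\beta|n}T_{\beta|n}^*\rangle\quad\text{over }Y\times B,$$
and by construction
$$V\oplus\underline{\mathbb C}\cong\underline{\mathbb C}^{N_m}\oplus\bigoplus_{j=1}^lL_j^{\oplus d_j}.$$

Put $d=d_1+\dots+d_l$. The rank of $V$ is $N_m-1+d$. For $n>m$, the matrix $T_{\beta|n}$ has $N_{n-1}\ge N_m$ columns. Lemma 4.1 with $k=N_m$ therefore gives $c_d(V)=0$. But
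$$c_d(V)=\prod_{j=1}^lc_1(L_j)^{d_j}\ne0\quad\text{in }H^{2d}(Y). \tag{5.5}$$
This contradiction shows that $E_\alpha$ does not embed in $E_\beta$.

### 5.5 Stable rank two

Take $N_n=n+1$, $t_n=8^n$, and $p$ of rank $5$. Then $R_n\ge8^n$ and $\operatorname{rank}p_n=5R_n$. The total rank of the projections $\varphi_{m,n}(e_m)$, $m\le n$, is
$$\sum_{m=0}^nN_m+\sum_{j=1}^nd_j=R_n\sum_{m=0}^n\frac{N_m}{R_m}\le2R_n. \tag{5.6}$$
Also $\sum_{j=1}^n2^jN_jN_{j-1}\le8^n\le R_n$. Hence $\dim X_n\le6R_n$.

Nistor's formula [Ni] gives
$$\operatorname{sr}(p_nC_np_n)=\left\lceil\frac{\lfloor\dim X_n/2\rfloor}{\operatorname{rank}p_n}\right\rceil+1\le2 .$$
This bound passes to inductive limits [Ri, Theorem 5.1], so $\operatorname{sr}(A)\le2$. By §5.3, §5.4 and [CEI, Theorem 3], the stable rank is not one.

Next we embed $E$ in $pC$. Suppose that $e_0,\dots,e_{n-1}$ are equivalent in $C_{n-1}$ to mutually orthogonal subprojections of $p_{n-1}$. By (5.6), the complement of their images in $p_n$ has rank at least
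$$3R_n+N_n\ge\tfrac12\dim X_n+N_n .$$
A complex bundle of this rank over the finite CW complex $X_n$ contains a trivial subbundle of rank $N_n$ [Hu]. So we can add an orthogonal copy of $e_n$, keeping the earlier choices. By induction, $E$ embeds in $pC$. Hence each $E_\alpha p$ is isomorphic to a closed right ideal of $A$. This proves Theorem C(1).

### 5.6 The class of the standard module

Take $t_n=1$ and $p=e_0$. The numbers $d_1,\dots,d_n$ depend only on $N_0,\dots,N_{n-1}$. So we may choose $N_n>N_{n-1}$ recursively with
$$N_n\ge1+\sum_{j=1}^nr_{0,j}(d_j+1).$$
Since $\langle L_j\rangle\le d_j+1$, formula (5.1) gives $[e_0]\le[e_n]$ for every $n$. Therefore $[E_\alpha]=[E]\ge\sup_kk[e_0]$.

Over $A$, this supremum is the largest class $\infty=[\ell^2(A)]$. Thus $[E_\alpha p]=\infty$, and by (F2) every $A^n$ embeds in $E_\alpha p$. By Kasparov's stabilization theorem, every countably generated Hilbert $A$-module embeds in $\ell^2(A)$. So by §5.4, $\ell^2(A)$ does not embed in any $E_\alpha p$.

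Finally, let $y=\sum_{n\ge1}[f_{\alpha|n}]\neq0$. Then $[e_0]+y=\infty$. Suppose that $[e_0]\le y$. Passing to a finite stage as in Step 2 gives, for some $l\geq1$,
$$1\le\sum_{j=1}^ld_j\langle L_j\rangle+\sum_{n=1}^l\langle f_{\alpha|n}\rangle\quad\text{over }X_l .$$
Set the unused matrix coordinates to zero, and apply Lemma 4.1 with $k=1$ and $V=\bigoplus_{j=1}^lL_j^{\oplus d_j}$. It says that the top Chern class of $V$ vanishes. But that class is the nonzero product in (5.5). Hence $[1_A]=[e_0]\not\le y$. This proves Theorem C(2). ∎
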